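\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\gli}{\mathfrak{gl}_\infty}
\newcommand{\hE}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\HN}{\ddot H_N}
\newcommand{\SH}{S\ddot H_N}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[A rank one construction]
{Quantum continuous $\gli$: A rank one construction of the map onto spherical DAHA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feigin, Feigin, Jimbo, Miwa and Mukhin that
quantum continuous $\gli$ maps onto the spherical double affine Hecke algebra $\SH$
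for every $N$. The proof starts from the defining relations of the two algebras and uses no
representation of either. Its key step is a rank one relation for the commutator of $X_1$ and $Y_1$.
Together with two inner derivations, it yields all the relations of quantum continuous $\gli$,
including the cubic ones. Surjectivity follows from a filtration by word length.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we give a new proof of the main theorem of \cite{FFJMM} (Theorem 5.4 there):
for every $N$ there is a surjective homomorphism
\[
\hE\to\SH
\]
from quantum continuous $\gli$, also known as quantum toroidal $\mathfrak{gl}_1$,
to the spherical double affine Hecke algebra (DAHA) of type $GL_N$.
The precise statement is Theorem \ref{main} below.

We recall the known proofs. In \cite{FFJMM} the algebra $\hE$ is made to act on a subspace of
a tensor product of vector representations. The Pieri rule identifies a basis of this subspace with the Macdonald
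polynomials, and the homomorphism exists because the polynomial representation of $\SH$ is faithful.
The cubic relations are deduced from a lemma (Lemma 2.5) whose proof is postponed there.
Another route combines the surjection from the elliptic Hall algebra onto $\SH$ \cite{SV}
with the Drinfeld presentation of that algebra \cite{S}.
In \cite{DFK} the relations of $\hE$ are checked for the difference operators of the
polynomial representation. Generators of $\SH$ are found in \cite{SV}, \cite{FFJMM}, \cite{VV}, \cite{W}
by degenerating the Hecke parameter. In the form given in \cite{W}, this uses the PBW theorem and a bigraded
subalgebra with components of finite rank.

Our proof takes place inside the DAHA. Let $S$ be the symmetrizer, and write $X=X_1$, $Y=Y_1$ and $\av{a}=SaS$.
The images of $e_m$ and $f_m$ are multiples of $\av{XY^m}$ and $\av{Y^mX^{-1}}$.
To compute with them we use two rules. First, for any words $a,b$ in $X^{\pm1},Y^{\pm1}$,
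\begin{equation}\label{intro}
(q_3^{-N}-1)\av a\av b=\av{a\,(q_2YXY^{-1}X^{-1}-1)\,b}.
\end{equation}
Second, commutators with $\sum_iX_i^k$ and $\sum_i Y_i^k$ act on such words as explicit derivations.
The quadratic relations of $\hE$ then come from computing the single commutator $[e_0,e_1]$ in two ways.
The cubic relation holds because $[e_1,e_{-1}]$ can be written without $Y$.
The commutator of $e(z)$ and $f(w)$ comes from substituting resolvents into \eqref{intro}.
Macdonald polynomials, the polynomial representation and the PBW theorem are not needed.
We rely only on elementary properties of the finite Hecke algebra and on Nakayama's lemma.

Several of the ideas are borrowed. Formula \eqref{intro} is a version for arbitrary $q$ of
the rank one condition which Oblomkov \cite{O} found in representations of the DAHA at $q=1$.
The elements $\av{XY^kXY^m}$, with their product and commutator rules, are analogues of
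the elements of the elliptic Hall algebra studied by Negu\c t \cite{N1}, \cite{N2}.
The computation closest to ours is in \cite{GGS}, where the quadratic and cubic relations are derived in the
double Dyck path algebra; the commutator of $e(z)$ and $f(w)$ is there part of the definition
of a double. The two involutions that we use are due to Cherednik \cite{C}.
For surjectivity we keep the degeneration argument of the papers cited above and Weyl's argument on
multisymmetric power sums \cite{Wy}. We apply them to the filtration by word length,
whose terms are finitely generated by definition.

The plan of the paper is the following.\\
Section 2 contains the definitions and the basic commutation relations in the DAHA.\\
Section 3 contains the proof of \eqref{intro}.\\
Section 4 verifies the relations of $\hE$.\\
Section 5 proves surjectivity.

\section{The algebras $\hE$ and $\SH$}
In this section we fix the notation and collect some standard consequences of the relations of the DAHA,
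with proofs. All algebras are taken over $\K=\C(q,v)$, and
\[
t=v^2,\qquad q_1=q,\qquad q_2=t/q,\qquad q_3=t^{-1}.
\]

\subsection{Definitions}
Put $g(z,w)=\prod_{i=1}^3(z-q_iw)$. The generators of $\hE$ are the coefficients of the series
\[
e(z)=\sum_{m\in\Z}e_mz^{-m},\quad f(z)=\sum_{m\in\Z}f_mz^{-m},\quad
\psi^\pm(z)=\sum_{\pm m\ge0}\psi^\pm_mz^{-m},
\]
together with inverses of $\psi_0^\pm$. All the $\psi^\pm_m$ commute with each other, and
\begin{gather}
\label{ee}
g(z,w)e(z)e(w)=-g(w,z)e(w)e(z),\quad g(w,z)f(z)f(w)=-g(z,w)f(w)f(z),\\
\label{pe}
g(z,w)\psi^\pm(z)e(w)=-g(w,z)e(w)\psi^\pm(z),\quad
g(w,z)\psi^\pm(z)f(w)=-g(z,w)f(w)\psi^\pm(z),\\
\label{ef}
g(1,1)[e_m,f_n]=\psi^+_{m+n}-\psi^-_{m+n},\\
\label{serre}
[e_0,[e_1,e_{-1}]]=0,\qquad [f_0,[f_1,f_{-1}]]=0.
\end{gather}
In \eqref{ef} we set $\psi^+_k=\psi^-_{-k}=0$ for $k<0$.

The algebra $\HN$ has invertible generators $T_1,\dots,T_{N-1}$, $X_1,\dots,X_N$, $Y_1,\dots,Y_N$.
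The $T_i$ satisfy the braid relations of type $A_{N-1}$ and $(T_i-v)(T_i+v^{-1})=0$.
The $X_j$ commute with each other, and so do the $Y_j$.
The element $T_i$ commutes with $X_j$ and $Y_j$ for $j\ne i,i+1$. Finally,
\begin{gather}
\label{TX}
T_iX_iT_i=X_{i+1},\qquad T_i^{-1}Y_iT_i^{-1}=Y_{i+1},\\
\label{mixed}
X_1^{-1}Y_2=Y_2X_1^{-1}T_1^{-2},\\
\label{torus}
Y_1X_1\cdots X_N=qX_1\cdots X_NY_1.
\end{gather}
With $[k]=1+t+\dots+t^{k-1}$ and $[N]!=[1]\cdots[N]$, the symmetrizer
\[
S=\frac1{[N]!}\sum_{w\in\mathfrak S_N}v^{l(w)}T_w
\]
is an idempotent satisfying $T_iS=ST_i=vS$. The spherical DAHA is the algebra $\SH=S\HN S$, whose unit is $S$.
We use the abbreviations
\begin{gather*}
X=X_1,\qquad Y=Y_1,\qquad J=T_1\cdots T_{N-1}T_{N-1}\cdots T_1,\qquad \av a=SaS,\\
P_k=\sum_{i=1}^NX_i^k,\qquad Q_k=\sum_{i=1}^NY_i^k,\qquad \kappa=v-v^{-1}.
\end{gather*}
For $N=1$ we have $S=J=1$, and relation \eqref{mixed} is absent.

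\subsection{Commutation relations}
From \eqref{TX} and $T_i^{-1}=T_i-\kappa$ we see that $T_i$ commutes with $X_i+X_{i+1}$ and
$X_iX_{i+1}$. Hence symmetric Laurent polynomials in $X_1,\dots,X_N$ commute with all $T_i$,
and therefore with $S$. The same holds for $Y_1,\dots,Y_N$.

\begin{lem}\label{rot}
In the presence of the other defining relations, \eqref{torus} is equivalent to
\begin{equation}\label{YX}
YX=qJXY.
\end{equation}
For every symmetric Laurent polynomial $\phi$ we have
\begin{equation}\label{phiX}
\phi(X_1,\dots,X_N)\,Y=Y\,\phi(q^{-1}X_1,X_2,\dots,X_N).
\end{equation}
\end{lem}
\begin{proof}
Put $\omega=T_{N-1}^{-1}\cdots T_1^{-1}Y$. Relation \eqref{mixed} can be written as
\begin{equation}\label{mixed2}
XT_1^{-1}YT_1^{-1}=T_1^{-1}YT_1X.
\end{equation}
Multiplying on the right by $T_1$ gives $XT_1^{-1}Y=T_1^{-1}YX_2$, so $\omega X_2=X_1\omega$.
The braid relations give $\omega T_{i+1}=T_i\omega$ for $1\le i\le N-2$.
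Hence $\omega X_{i+1}=X_i\omega$ for all $i<N$.

Relation \eqref{torus} says that $\omega X_1\cdots X_N=qX_1\cdots X_N\omega$.
It is therefore equivalent to $\omega X_1=qX_N\omega$. This is \eqref{YX}, because
$X_N\omega=T_{N-1}\cdots T_1XY$. We now have
$\phi(X_1,\dots,X_N)\omega=\omega\phi(X_2,\dots,X_N,q^{-1}X_1)$, and multiplying on the left by
$T_1\cdots T_{N-1}$ gives \eqref{phiX}.
\end{proof}

\begin{lem}\label{inv}
The algebra $\HN$ has a $\C$-linear involution $\epsilon$ and a $\C$-linear anti-involution $*$.
Both invert $q$, $v$ and the $T_i$, both fix $S$, and
\[
\epsilon(X_i)=Y_i,\quad \epsilon(Y_i)=X_i,\qquad X_i^*=X_i^{-1},\quad Y_i^*=Y_i^{-1}.
\]
\end{lem}
\begin{proof}
Both maps preserve the quadratic relation for $T_i$. Every other relation is an equality of two monomials,
and $*$ replaces both sides by their inverses. The map $\epsilon$ exchanges the two relations \eqref{TX}.
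It preserves \eqref{mixed2}, up to multiplication by $T_1$ on the left and on the right. It preserves \eqref{YX} because
$\epsilon(J)=J^{-1}$. The remaining relations are clearly preserved.
If $S'$ is the image of $S$ under either map, then $T_iS'=vS'$ gives $SS'=S'$, while $ST_i=vS$ gives $SS'=S$.
\end{proof}

Applying $\epsilon$ to \eqref{phiX}, we get for symmetric $\phi$
\begin{equation}\label{phiY}
\phi(Y_1,\dots,Y_N)\,X=X\,\phi(qY_1,Y_2,\dots,Y_N).
\end{equation}
For power sums, formulas \eqref{phiX} and \eqref{phiY} read
\begin{equation}\label{der}
[P_k,Y]=(q^{-k}-1)YX^k,\qquad [Q_k,X]=(q^k-1)XY^k.
\end{equation}

\section{The rank one relation}
In this section we prove \eqref{intro} and compute the element $\av{(1-uY)^{-1}}$.
Let $\A\subset\HN$ be the subalgebra generated by $X^{\pm1}$ and $Y^{\pm1}$.
Its elements commute with $T_2,\dots,T_{N-1}$.

\begin{prop}\label{rank1}
For all $a,b\in\A$,
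\begin{equation}\label{rk}
(t^N-1)\av a\av b=\av{a\,(q_2YXY^{-1}X^{-1}-1)\,b}.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{YX} the right hand side is $\av{a(tJ-1)b}$. This settles the case $N=1$, so let $N\ge2$.
Each of $T_2,\dots,T_{N-1}$ acts as $v$ on $Sa$ from the right and on $bS$ from the left.

Every permutation is uniquely a product $s_j\cdots s_1w'$ with $0\le j<N$ and $w'$ in the subgroup generated by
$s_2,\dots,s_{N-1}$, and the lengths add. Hence $[N]SbS=\sum_{j=0}^{N-1}v^jT_j\cdots T_1bS$, and
\[
[N]\av a\av b=\av{ab}+v[N-1]\av{aT_1b}.
\]
Next, expand $J$ from the middle using $T_j^2=1+\kappa T_j$, and apply the braid relations. We get
$J=1+\kappa\sum_{j=1}^{N-1}T_j\cdots T_2T_1T_2\cdots T_j$, so that
\[
\av{aJb}=\av{ab}+\kappa[N-1]\av{aT_1b}.
\]
Since $t\kappa=(t-1)v$, the two formulas give $\av{a(tJ-1)b}=(t-1)[N]\av a\av b$.
\end{proof}

The next lemma is a form of the generating function for one-row Hall--Littlewood polynomials
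\cite[Chapter III, \S2]{M}. Rational functions of $u$ are expanded as power series in $u$.

\begin{lem}\label{HL}
Let $\varphi(u)=(1-t^{-N}uY)/(1-uY)$. Then
\[
\av{\varphi(u)}=S\prod_{i=1}^N\frac{1-q_3uY_i}{1-uY_i}.
\]
\end{lem}
\begin{proof}
For $I\subset\{1,\dots,N\}$ put $y_I=\prod_{i\in I}t^iY_i$. If $i\in I$, $i<N$ and $i+1\notin I$, then replacing $i$ by $i+1$
turns $y_I$ into $tT_i^{-1}y_IT_i^{-1}$. So $\av{y_I}$ depends only on $|I|$, and
$\av{\prod_i(1-c_it^iY_i)}$ is symmetric in the scalars $c_1,\dots,c_N$.
Take $c_i=t^{-i-1}u$, and then move the last of these values to the first place. This gives
\[
\Bigl\langle\,\prod_{i=1}^N(1-t^{-1}uY_i)\Bigr\rangle=\Bigl\langle(1-t^{-N}uY)\prod_{i=2}^N(1-uY_i)\Bigr\rangle .
\]
Now divide by $\prod_{i=1}^N(1-uY_i)$, which commutes with $S$.
\end{proof}

\section{The relations of $\hE$}
In this section we define the images of the generators of $\hE$ and check that they satisfy the defining relations.

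\subsection{The generating series}
Put
\[
\alpha=\frac{1-t^N}{(1-q)(1-t)},\qquad \gamma(x)=\frac{(1-q_2x)(1-q_3x)}{(1-x)(1-q_1^{-1}x)},
\]
and define
\begin{equation}\label{images}
E_m=\alpha\av{XY^m},\qquad F_m=-\alpha^*\av{Y^mX^{-1}},\qquad
\Psi^\pm(z)=S\prod_{i=1}^N\gamma(Y_i/z),
\end{equation}
where the last product is expanded in powers of $z^{\mp1}$.
We form the series $E(z)$, $F(z)$ and the coefficients $\Psi^\pm_m$ as for $e$, $f$ and $\psi^\pm$.
The $\Psi^\pm_m$ commute with each other, and $\Psi_0^\pm=S$.

Extend $*$ by $z^*=z^{-1}$, $w^*=w^{-1}$. Using $q_1q_2q_3=1$ we find
\begin{equation}\label{star}
E(z)^*=-F(z),\qquad \Psi^\pm(z)^*=\Psi^\mp(z),\qquad g(z,w)^*=-(zw)^{-3}g(z,w).
\end{equation}
Thus $*$ turns the first relation in each of \eqref{ee}, \eqref{pe}, \eqref{serre} into the second.
Only the first ones need to be checked.

By \eqref{TX} we have $\av{X_i}=t^{i-1}\av X$, so $E_0=SP_1/(1-q)$. Hence \eqref{der} gives, for $a\in\A$,
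\begin{equation}\label{E0}
[E_0,\av a]=\av{\partial a},\qquad \partial X=0,\quad\partial Y=q^{-1}YX,
\end{equation}
where $\partial$ is the derivation $(1-q)^{-1}[P_1,\,\cdot\,]$ of $\A$.
For $k\neq0$ put $h_k=SQ_k/(q^k-1)$. In the same way, the commutator with $h_k$ acts inside the brackets as the derivation
$X\mapsto XY^k$, $Y\mapsto0$. In particular,
\begin{equation}\label{hk}
[h_k,E_m]=E_{m+k},\qquad [h_k,F_m]=-F_{m+k}.
\end{equation}

\begin{lem}\label{lempe}
The elements \eqref{images} satisfy \eqref{pe}.
\end{lem}
\begin{proof}
We have $E(w)=\alpha\av{X\delta(Y/w)}$ with $\delta(x)=\sum_{m\in\Z}x^m$.
By \eqref{phiY}, moving $\prod_i\gamma(Y_i/z)$ to the right past $X$ replaces the factor $\gamma(Y/z)$ by $\gamma(qY/z)$.
The claim now follows from $w\,\delta(Y/w)=Y\delta(Y/w)$ and the identity
$g(z,Y)\gamma(qY/z)=-g(Y,z)\gamma(Y/z)$.
\end{proof}

\subsection{The quadratic and cubic relations}
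Define a linear map $\{\cdot\}$ from $\K[x^{\pm1},y^{\pm1}]$ to $\SH$ by $\{x^my^n\}=\av{XY^mXY^n}$.
Formulas \eqref{rk} and \eqref{E0} and the description of $[h_k,\,\cdot\,]$ give
\begin{gather}
\label{prod}
E_mE_n=\frac{\alpha}{(t-1)(1-q)}\{x^my^n(q_2x/y-1)\},\\
\label{E01}
[E_0,E_1]=\alpha q^{-1}\{x\},\\
\label{mult}
[h_k,\{p\}]=\{(x^k+y^k)p\}.
\end{gather}

\begin{lem}\label{lemee}
The elements \eqref{images} satisfy \eqref{ee} and \eqref{serre}.
\end{lem}
\begin{proof}
Compute $[E_0,E_1]$ from \eqref{prod} and compare with \eqref{E01}. The result is that $\{\cdot\}$ annihilates
\[
(y-x)(q_2x/y-1)-(t-1)(q^{-1}-1)x=-q_2\,\rho,\qquad \rho=y^{-1}(x-q_1y)(x-q_3y).
\]
The elements $x^k+y^k$, $k\ne0$, generate the algebra of symmetric Laurent polynomials.
So by \eqref{mult} we have $\{s\rho\}=0$ for every symmetric $s$.
By \eqref{prod}, the coefficient of $z^{-m}w^{-n}$ in $g(z,w)E(z)E(w)+g(w,z)E(w)E(z)$ is a multiple of
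\[
\{(x^my^n+x^ny^m)\,g(x,y)(q_2x/y-1)\}
=q_2\{(x^my^n+x^ny^m)(x-q_2y)(x-q_2^{-1}y)\,\rho\}.
\]
The factor in front of $\rho$ is symmetric, so this coefficient vanishes. This proves \eqref{ee}.

Now take the commutator of $h_{-1}$ with \eqref{E01}. By \eqref{hk}, \eqref{mult} and \eqref{YX},
\[
[E_{-1},E_1]=\alpha q^{-1}\av{X^2+XYXY^{-1}}=\alpha q^{-1}\av{X^2+qXJX}.
\]
The element $P_1$ commutes with $X$, $J$ and $S$. Hence $E_0$ commutes with $[E_{-1},E_1]$.
\end{proof}

\subsection{The commutator of $E(z)$ and $F(w)$}
\begin{lem}\label{lemef}
The elements \eqref{images} satisfy \eqref{ef}.
\end{lem}
\begin{proof}
Put $\tilde Y=XYX^{-1}$, $R=(1-uY)^{-1}$ and $\tilde R=(1-u\tilde Y)^{-1}$.
We have $\sum_{n\ge0}F_nu^n=-\alpha^*\av{RX^{-1}}$ and $\partial R=q^{-1}uYRXR$. So \eqref{E0} gives
\begin{equation}\label{M}
\sum_{n\ge0}[E_0,F_n]u^n=\frac{1-t^{-N}}{(1-q_1)(1-q_3)}\av{uYR\tilde R}.
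\end{equation}
Take $b=u\tilde Y\tilde R$ in \eqref{rk}. The right hand side becomes
$\av{a(q_2uY-u\tilde Y)\tilde R}=\av a-\av{a(1-q_2uY)\tilde R}$. Hence, for all $a\in\A[[u]]$,
\begin{equation}\label{Theta}
\av{a(1-q_2uY)\tilde R}=\av a\,\Theta,\qquad \Theta=S-(t^N-1)\av{u\tilde Y\tilde R}.
\end{equation}
We use this twice. By \eqref{YX} we have $SY=qt^{N-1}S\tilde Y$, so the choice $a=\varphi(q_2u)$ gives
\[
\av{\varphi(q_2u)}\Theta=\av{(1-t^{-N}q_2uY)\tilde R}=\av{(1-u\tilde Y)\tilde R}=S.
\]
The choice $a=\varphi(u)-\varphi(q_2u)=(1-t^{-N})(1-q_2)\,uYR\,(1-q_2uY)^{-1}$ then gives
\[
(1-t^{-N})(1-q_2)\av{uYR\tilde R}=\av{\varphi(u)}\av{\varphi(q_2u)}^{-1}-S=\Psi^+(u^{-1})-S,
\]
where the last equality is Lemma \ref{HL}. Comparing with \eqref{M} we obtain \eqref{ef} for $m=0$, $n\ge0$.
Applying $*$ and using \eqref{star}, we obtain it for $m\le0$, $n=0$.

By \eqref{hk}, if $[E_m,F_n]$ commutes with $h_k$, then $[E_{m+k},F_n]=[E_m,F_{n+k}]$.
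Since $[E_0,F_0]=0$, we get $[E_k,F_0]=[E_0,F_k]$, so \eqref{ef} holds for $m=0$ and all $n$.
In particular $[E_0,F_n]$ commutes with every $h_k$. Therefore $[E_k,F_n]=[E_0,F_{n+k}]$ for all $k$ and $n$.
\end{proof}

\section{Surjectivity}
In this section we show that the power sums $SP_k$, $SQ_k$ generate $\SH$, and we complete the proof of the theorem.

\subsection{Word length}
Let $\cO\subset\K$ be the local ring of rational functions of $v$ over $\C(q)$ that are regular at $v=1$.
We call the elements $X_i^{\pm1}$, $Y_i^{\pm1}$ letters. Let $V_n\subset\HN$ be the $\cO$-span of the products
\[
T_{w_0}L_1T_{w_1}\cdots L_kT_{w_k},\qquad 0\le k\le n,
\]
where the $L_j$ are letters. There are finitely many such products. Moreover $V_mV_n\subset V_{m+n}$,
the elements $T_i^{\pm1}$ and $S$ lie in $V_0$, and the $V_n$ together span $\HN$ over $\K$.
A congruence $\equiv$ in $V_n$ is always taken modulo $(v-1)V_n$. Multiplying a congruence in $V_m$ by an element of $V_n$
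gives a congruence in $V_{m+n}$.

\begin{lem}\label{cong}
In $V_0$ we have $T_i^2\equiv1$. In $V_1$ we have $T_iL\equiv s_i(L)T_i$ for every letter $L$,
where $s_i$ acts on the index of $L$. In $V_{|a|+|b|}$ we have
\[
Y_j^bX_i^a\equiv q^{ab\delta_{ij}}X_i^aY_j^b\qquad(a,b\in\Z).
\]
\end{lem}
\begin{proof}
The first two claims follow from $T_i-T_i^{-1}=\kappa$, from \eqref{TX} and from the inverses of \eqref{TX}.
In view of them, it is enough to prove the third for $a,b=\pm1$ and $(i,j)=(1,1),(1,2)$.
Relations \eqref{YX} and \eqref{mixed} say that $YX=qJXY$ and $Y_2^{-1}X=T_1^2XY_2^{-1}$.
Each has the form $LL'=\theta L'L$, where $\theta^{\pm1}\in V_0$, and $\theta\equiv q$ or $\theta\equiv1$ respectively.
Such a relation also gives
\[
L'L^{-1}=L^{-1}\theta L',\qquad LL'^{-1}=L'^{-1}\theta^{-1}L,\qquad L'^{-1}L^{-1}=L^{-1}L'^{-1}\theta^{-1}.
\]
All four equalities take place in $V_2$, and we may replace $\theta$ in them by its scalar value.
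\end{proof}

\begin{prop}\label{gen}
A unital subalgebra $B\subset\SH$ containing $SP_k$ and $SQ_k$ for all $k\in\Z$ equals $\SH$.
\end{prop}
\begin{proof}
Put $U_n=SV_nS$ and $G_n=(B\cap U_n)+(v-1)U_n$. These are $\cO$-modules with $G_n\subset G_{n+1}$ and $G_mG_n\subset G_{m+n}$.
Since $U_n$ is finitely generated, Nakayama's lemma shows that $G_n=U_n$ implies $U_n\subset B$.
So it is enough to prove that $G_n=U_n$ for all $n$.

By a monomial we mean a product $M=X_1^{a_1}Y_1^{b_1}\cdots X_N^{a_N}Y_N^{b_N}$.
Its degree is $\sum_i(|a_i|+|b_i|)$, and its support is the set of $i$ with $(a_i,b_i)\ne(0,0)$.
By Lemma \ref{cong}, the elements $\av M$ with $\deg M\le n$ span $U_n$ modulo $(v-1)U_n$.
We must therefore show that $\av M\in G_{\deg M}$.

First consider $Z_{a,b}=\sum_iX_i^aY_i^b$. If $ab=0$, then $\av{Z_{a,b}}\in B$ by assumption.
Otherwise $[Q_b,P_a]\equiv(q^{ab}-1)Z_{a,b}$ by Lemma \ref{cong}, and $q^{ab}-1$ is a unit of $\cO$.
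In both cases $\av{Z_{a,b}}\in G_{|a|+|b|}$.

We now use induction on the size $r$ of the support of $M$, the case $r=0$ being trivial.
Let $d=\deg M$. Choose $j$ in the support, and let $M'$ be obtained from $M$ by deleting its $j$-th factor $X_j^aY_j^b$.
By induction, $\av{M'}\av{Z_{a,b}}\in G_d$. By Lemma \ref{cong}, $SZ_{a,b}\equiv Z_{a,b}S$. Hence
\[
\sum_{i=1}^N\av{M'X_i^aY_i^b}\in G_d .
\]
If $i$ lies in the support of $M'$, then $M'X_i^aY_i^b$ is congruent in $V_d$ to a power of $q$ times a monomial
of degree at most $d$ whose support has size less than $r$. So the $i$-th term lies in $G_d$.
For each of the other $N-r+1$ indices, $M'X_i^aY_i^b\equiv T_wMT_w^{-1}$, where $w$ exchanges $i$ and $j$ ($w=1$ if $i=j$).
So the $i$-th term equals $\av M$ modulo $G_d$. Thus $(N-r+1)\av M\in G_d$, and $\av M\in G_d$.
\end{proof}

\subsection{The homomorphism}
\begin{thm}\label{main}
Let $N\ge1$, $q_1=q$ and $q_3=v^{-2}$. The assignment
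\[
e_m\mapsto E_m,\qquad f_m\mapsto F_m,\qquad \psi^\pm(z)\mapsto\Psi^\pm(z)
\]
given by \eqref{images} extends to a surjective homomorphism of $\K$-algebras $\hE\to\SH$.
\end{thm}
\begin{proof}
The homomorphism exists by Lemmas \ref{lempe}, \ref{lemee} and \ref{lemef}. Let $B$ be its image. Since
\[
\log\Psi^\pm(z)=\sum_{k>0}\frac{(1-q_2^{\pm k})(1-q_3^{\pm k})}{k}\,SQ_{\pm k}\,z^{\mp k},
\]
the algebra $B$ contains all $SQ_k$. It also contains $SP_1=(1-q)E_0$ and $SP_{-1}=-(1-q^{-1})F_0$.
By \eqref{hk} and \eqref{ef}, the four elements $SP_{\pm1}$, $SQ_{\pm1}$ generate $B$.
The involution $\epsilon$ permutes these four elements and preserves $\K$, so $\epsilon(B)=B$.
Therefore $B$ contains $\epsilon(SQ_k)=SP_k$ for all $k$, and Proposition \ref{gen} gives $B=\SH$.
\end{proof}

\begin{rem}
The images of $e_0$ and $f_0$ are those of \cite{FFJMM}. The images of $\psi^\pm_{\pm1}$ are
$(1-q_2^{\pm1})(1-q_3^{\pm1})S\sum_iY_i^{\pm1}S$, and they agree with those of \cite{FFJMM} up to scalar factors.
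The proof also recovers the fact that these four elements generate $\SH$ \cite[Lemma 5.2]{FFJMM}.
\end{rem}

\end{document}
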